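\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.6cm]{geometry}

\newcommand{\BMO}{\mathrm{BMO}}
\newcommand{\eps}{\varepsilon}
\newcommand{\Bell}{\boldsymbol{B}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\av}[2]{\langle #1\rangle_{#2}}
\newcommand{\ur}{u_{\mathrm R}}
\newcommand{\ul}{u_{\mathrm L}}
\newcommand{\Rt}{\Omega_{\mathrm R}}
\newcommand{\Lt}{\Omega_{\mathrm L}}

\theoremstyle{plain}
\newtheorem{Le}{Lemma}[section]
\newtheorem{St}[Le]{Statement}
\newtheorem{Th}[Le]{Theorem}
\newtheorem{Prop}[Le]{Proposition}
\theoremstyle{definition}
\newtheorem{Def}[Le]{Definition}
\theoremstyle{remark}
\newtheorem{Rem}[Le]{Remark}
\numberwithin{equation}{section}

\title{The Bellman function on $\BMO$ as a lower envelope of planes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Ivanisvili, Osipov, Stolyarov, Vasyunin, and Zatitskiy found the Bellman function of the integral functional $\av{f(\varphi)}{I}$ on a ball of $\BMO$ in the case where $f'''$ has finitely many well separated changes of sign. We give a short self-contained proof of their theorem. The Bellman function is written as the minimum of a one-parameter family of affine functions. This family is determined by one function of one variable, which is computed in two passes along the line. Local concavity then follows from a single differentiation, with no gluing of local solutions.
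\end{abstract}

\tableofcontents

\section{The problem, its history, and the results}

\subsection{Formulation of the problem and earlier work}

Let $\av{\varphi}{J}$ be the mean of $\varphi$ over an interval $J$. The ball $\BMO_\eps(I)$ consists of those $\varphi\in L^2(I)$ for which $\av{\varphi^2}{J}-\av{\varphi}{J}^2\le\eps^2$ on all subintervals $J\subset I$. Sharp estimates of an integral functional on this ball are encoded in the Bellman function
$$
\Bell_\eps(x;f)=\sup\big\{\av{f(\varphi)}{I}\ \big|\ \varphi\in\BMO_\eps(I),\ \av{\varphi}{I}=x_1,\ \av{\varphi^2}{I}=x_2\big\}.
$$
It is defined on the strip $\Omega_\eps=\{x_1^2\le x_2\le x_1^2+\eps^2\}$, and the choice of $I$ is immaterial. A function on the strip is \emph{locally concave} if it is concave on each segment contained in the strip. We write $\Lambda_f$ for the set of continuous locally concave functions $G$ with $G(t,t^2)=f(t)$.

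Particular functions $f$ were studied first. The exponential gives the integral John--Nirenberg inequality \cite{Va,SV1}, the powers give the equivalence of the $p$-norms on $\BMO$ \cite{SV2}, and indicators give the weak John--Nirenberg inequality \cite{VV}. The first general theorem was proved in \cite{IOSVZ}. It identifies $\Bell_\eps$ with the least element of $\Lambda_f$ and computes it. The proof constructs a candidate on each of several standard figures and finds the conditions for gluing the figures together. It then satisfies these conditions by repeatedly ``cleaning'' and ``compressing'' a family of force functions.

Later work went towards greater generality. The memoirs \cite{ISVZ1,ISVZ2} treat more functions $f$ and more domains by following the figures as $\eps$ grows. Stolyarov and Zatitskiy \cite{SZ} proved the minimality statement by a martingale argument, and Dobronravov \cite{Do} described the sets on which a minimal locally concave function is affine. These last two papers do not compute the Bellman function.

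\subsection{Description of the results}

In \cite{IOSVZ} it is assumed that $0<\eps<\eps_0$ and $f\in\mathfrak W^N_{\eps_0}$. This means that $f\in C^2(\mathbb R)$ lies in the Sobolev space $W^1_3$ with the weight $e^{-|t|/\eps_0}$, that $f'''\neq0$ a.e., and that $f'''$ changes sign at finitely many points, at least $2\eps_0$ apart. Since
$$
\Bell_\eps(x_1,x_2;f)=\Bell_1\big(x_1/\eps,\,x_2/\eps^2;\,f(\eps\,\cdot)\big),
$$
we take $\eps=1$ and write $\Bell$ and $\Omega$. Put $g=f''$. After this rescaling, the assumptions above imply the following two, with $\theta=\eps/\eps_0$. We need nothing else.
\begin{enumerate}
\item[(H1)] The function $g$ is continuous, and $|g(t)|\le Ce^{\theta|t|}$ for some $\theta\in(0,1)$. (Then $f$ and $f'$ obey similar bounds.)
\item[(H2)] There are points $-\infty=c_0\le v_0<c_1<v_1<\dots<c_n<v_n\le c_{n+1}=+\infty$, $n\ge0$, such that $g$ strictly decreases on each $(c_j,v_j)$ and strictly increases on each $(v_j,c_{j+1})$. Also, $v_{j-1}\le c_j-2$ and $c_j+2\le v_j$ for $1\le j\le n$.
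\end{enumerate}

\begin{Th}\label{main}
Let $f$ satisfy \textup{(H1)} and \textup{(H2)}.
\begin{enumerate}
\item[\textup{(a)}] The function $\Bell$ is the least element of $\Lambda_f$. The supremum that defines it is attained at every point of $\Omega$.
\item[\textup{(b)}] With the function $\kappa$ computed from $f$ in Section~\ref{s3},
\begin{equation}\label{formula}
\Bell(x)=\min_{|u-x_1|\le1}\Big\{f(u)+f'(u)(x_1-u)+\tfrac12\kappa(u)\,(x_2-2ux_1+u^2)\Big\}.
\end{equation}
\item[\textup{(c)}] The strip splits into a finite chain of domains of right \textup{(R)} and left \textup{(L)} tangents and figures that join them. The joining figure is an angle for a pair \textup{RL}, a full cup for \textup{LR}, and a cup carrying a right or left trolleybus for \textup{RR} or \textup{LL}. On these pieces $\Bell$ is given by \eqref{pieces}.
\end{enumerate}
\end{Th}

The figures in (c) are defined in Section~\ref{s42}. The theorem contains statements (a) and (b) of the introduction to \cite{IOSVZ} and Theorem~6.4 of that paper; Remark~\ref{dictionary} compares the notation.

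Two steps make the proof short, and we have not found them in the literature. The first is to take \eqref{formula} as the definition of the candidate. A minimum of affine functions is concave, so only the motion of the window $|u-x_1|\le1$ needs attention, and one lemma deals with it for all the figures at once. The second is to reduce all the balance conditions to the system \eqref{system}, which is solved by one pass to the right and one pass to the left.

The other ideas have predecessors. The figures, their names, the cup equation, the differential equations for tangents, and the shape of the optimizers come from \cite{SV2,IOSVZ}. Lemmas~\ref{cup}, \ref{gap}, and~\ref{sign} are versions of the lemmas of \cite{IOSVZ} on the birth of a cup, on the sum of two forces, and on convex delivery curves. Our $\kappa$ is twice the derivative $\Bell_{x_2}$ on the lower boundary, a quantity used throughout \cite{IOSVZ,ISVZ1,ISVZ2}. Section~\ref{s22} is the Bellman induction of \cite{Va,SV1}. Everything we use is proved below.

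\section{General principles}

We fix the notation in Section~\ref{s21}. In Section~\ref{s22} we show that each element of $\Lambda_f$ bounds $\Bell$ from above.

\subsection{Notation}\label{s21}

The \emph{Bellman point} of $\varphi$ on $J$ is $x^J=(\av{\varphi}{J},\av{\varphi^2}{J})$. For a polynomial $Q(t)=p_0+p_1t+p_2t^2$ we put $Q[x]=p_0+p_1x_1+p_2x_2$, so that $\av{Q(\varphi)}{J}=Q[x^J]$. Let
$$
\omega(x)=x_2-x_1^2,\qquad \delta=\delta(x)=\sqrt{1-\omega(x)},\qquad q_w(t)=(t-w)^2-1 .
$$
Then
\begin{equation}\label{q}
q_w[x]=(x_1-w)^2+\omega(x)-1,
\end{equation}
and $q_w[x]=0$ is the equation of the tangent to the upper boundary at $(w,w^2+1)$.

A number $u$ determines the point $U=(u,u^2)$ of the lower boundary and the points $U^\pm=(u\pm1,(u\pm1)^2+1)$ of the upper one. Other letters are used in the same way. The segment $[U^-,U]$ is a \emph{right tangent}, and $[U,U^+]$ is a \emph{left tangent}. A point $x\in\Omega$ lies on the former exactly when $u=\ur(x)$ and on the latter exactly when $u=\ul(x)$, where
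$$
\ur(x)=x_1+1-\delta,\qquad \ul(x)=x_1-1+\delta .
$$
A chord $[A,B]$ with $0\le b-a\le2$ lies in $\Omega$. So a function taking only two such values $a$ and $b$ belongs to $\BMO_1$.

\subsection{Locally concave majorants}\label{s22}

\begin{St}\label{major}
Let $f$ satisfy \textup{(H1)}, let $G\in\Lambda_f$, and let $\varphi\in\BMO_1(I)$. Then $f(\varphi)$ is integrable and $\av{f(\varphi)}{I}\le G(x^I)$. Consequently, $\Bell\le G$.
\end{St}

The proof rests on Vasyunin's splitting lemma.

\begin{Le}\label{split}
Let $\varphi\in\BMO_1(I)$ and $0<\eta\le\frac12$. Then $I$ can be cut into two intervals $I_\pm$ of length at least $\eta|I|$ such that $\omega\le1+\eta$ on $[x^{I_-},x^{I_+}]$.
\end{Le}

\begin{proof}
Let $I=[0,1]$, $x=x^I$, $x^-=x^{[0,s]}$, and $x^+=x^{[s,1]}$, so that $x=sx^-+(1-s)x^+$. The function $\sigma(s)=\nabla\omega(x)\cdot(x^+-x^-)$ is continuous. Since $\omega$ is concave, we have $\omega\le\omega(x)\le1$ on $[x^-,x]$ if $\sigma(s)\ge0$, and on $[x,x^+]$ if $\sigma(s)\le0$. Thus a zero of $\sigma$ in $[\eta,1-\eta]$ gives the required cut.

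If there is no such zero, we may assume that $\sigma>0$ on $[\eta,1-\eta]$, reflecting $I$ if necessary. Take $s=\eta$. From $s(1-s)(x_1^+-x_1^-)^2\le\omega(x)\le1$ we get $(x_1^+-x_1)^2\le s/(1-s)\le2\eta$. Hence $\omega\le1+\frac14(x_1^+-x_1)^2\le1+\eta$ on $[x,x^+]$.
\end{proof}

\begin{proof}[Proof of Statement~\ref{major}]
Suppose first that $\varphi$ is bounded. Apply the lemma to $I$, then to both parts, and so on. Put $\tau=(1+\eta)^{-1/2}$. The linear map $T x=(\tau x_1,\tau^2x_2)$ sends all the resulting segments into $\Omega$. Therefore
$$
|I|\,G(Tx^I)\ge\sum_J|J|\,G(Tx^J),
$$
where $J$ runs over any one generation. By the Lebesgue differentiation theorem and bounded convergence, the sums tend to $\int_If(\tau\varphi)$. It remains to let $\eta\to0$.

For general $\varphi$, let $\varphi_k$ be its truncation at the levels $\pm k$. The variance on $J$ is half the mean of $(\varphi(s)-\varphi(t))^2$ over $J\times J$, so $\varphi_k\in\BMO_1(I)$. The Bellman points of $\varphi_k$ tend to $x^I$. For the functions $e^{\pm\theta t}$ the class $\Lambda$ is non-empty by Proposition~\ref{concave}, whose proof does not use this subsection. The bounded case and Fatou's lemma now show that $e^{\theta|\varphi|}$ is integrable. So we may pass to the limit in the inequality for $\varphi_k$ by dominated convergence.
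\end{proof}

\section{Construction of the function $\kappa$}\label{s3}

This section is one-dimensional. The graph of $\kappa$ will lie over that of $g$. Near each peak $c_j$ it is determined by a cup (Section~\ref{s31}), and between two peaks it follows solutions of $\kappa'=\pm(\kappa-g)$ (Section~\ref{s32}). The heights at which these parts meet are found in Section~\ref{s33}.

\subsection{Cups}\label{s31}

\begin{Le}\label{cup}
Let $c=c_j$, $1\le j\le n$. There are a number $m<g(c)$ and continuous functions $a(y)$, $b(y)$ on $[m,g(c)]$ with the following properties.
\begin{enumerate}
\item[\textup{1)}] $a(g(c))=b(g(c))=c$ and $b(m)-a(m)=2$.
\item[\textup{2)}] On $[m,g(c))$ these functions are $C^1$, with $a'>0>b'$, $g(a)<y$, and $g(b)<y$.
\item[\textup{3)}] Some quadratic polynomial with second derivative $y$ is tangent to $f$ at both $a(y)$ and $b(y)$ and majorizes $f$ between these points.
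\end{enumerate}
\end{Le}

\begin{proof}
For $c-2\le a<b\le c+2$ put
$$
\Phi(a,b)=\int_a^b(2t-a-b)\,g(t)\,dt,\qquad y=\av{g}{[a,b]} .
$$
Suppose that $\Phi(a,b)=0$. Then $g-y$ is orthogonal on $[a,b]$ to all affine functions. By (H2), the set $\{t\in[a,b]\mid g(t)\ge y\}$ is an interval. If it had the form $[a,z]$ or $[z,b]$, the function $(t-z)(g(t)-y)$ would keep its sign and have a non-zero integral. Thus $g-y$ has the signs $-,+,-$ on $[a,b]$, and it is negative at both ends.

Let $P$ be the quadratic polynomial with $P''=y$ that is tangent to $f$ at $a$. Orthogonality shows that $f-P$ and its derivative vanish at $b$ too. The function $f-P$ is concave on the two outer intervals, hence non-positive there, and it is convex on the middle one. So $f\le P$ on $[a,b]$.

Next, $\Phi_a=(b-a)(g(a)-y)$ and $\Phi_b=(b-a)(g(b)-y)$, and both are negative at each zero of $\Phi$. For $0<\ell\le2$ we have $\Phi(c-\ell,c)>0>\Phi(c,c+\ell)$. Hence $\Phi(a,a+\ell)$ has exactly one zero $a\in(c-\ell,c)$. By the implicit function theorem, $a$ and $b=a+\ell$ are $C^1$ functions of $\ell$, with
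$$
\frac{da}{d\ell}=-\frac{\Phi_b}{\Phi_a+\Phi_b}<0,\qquad
\frac{db}{d\ell}=\frac{\Phi_a}{\Phi_a+\Phi_b}>0,\qquad
\ell\,\frac{dy}{d\ell}=(g(b)-y)\frac{db}{d\ell}-(g(a)-y)\frac{da}{d\ell}<0 .
$$
Since $y\to g(c)$ as $\ell\to0$, we may take $y$ as the parameter.
\end{proof}

Denote these objects by $m_j$, $a_j(y)$, $b_j(y)$, and put $a_j(y)=b_j(y)=c_j$ for $y>g(c_j)$. We call $y$ the \emph{height}. For every $y\ge m_j$ we have $v_{j-1}<a_j(y)\le b_j(y)<v_j$, and $g\le y$ at $a_j(y)$ and $b_j(y)$.

\subsection{Between two cups}\label{s32}

Choose any heights $y_j\ge m_j$, $1\le j\le n$. Write $a_j=a_j(y_j)$ and $b_j=b_j(y_j)$, and put $b_0=-\infty$, $a_{n+1}=+\infty$. The two \emph{slides} leaving the $j$th cup at the height $y_j$ are
\begin{equation}\label{slides}
\rho_j(u)=y_je^{b_j-u}+\int_{b_j}^ue^{t-u}g(t)\,dt,\qquad
\lambda_j(u)=y_je^{u-a_j}+\int_u^{a_j}e^{u-t}g(t)\,dt .
\end{equation}
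The same formulas without the first terms define $\rho_0$ and $\lambda_{n+1}$. Thus $\rho_j'=g-\rho_j$ and $\lambda_j'=\lambda_j-g$.

\begin{Le}\label{gap}
Let $0\le j\le n$ and $d=\rho_j-\lambda_{j+1}$. Then $\max(\rho_j,\lambda_{j+1})>g$ on $(b_j,a_{j+1})$. If $u_1<u_2$ are finite points of $[b_j,a_{j+1}]$ and $d(u_1)\le0$, then $d(u_2)<0$.
\end{Le}

\begin{proof}
For $b_j<u\le v_j$, the number $\rho_j(u)$ is a weighted mean of numbers greater than $g(u)$. Similarly, $\lambda_{j+1}(u)>g(u)$ for $v_j\le u<a_{j+1}$. This proves the first claim, and so on $(b_j,a_{j+1})$ we have
$$
d'=2g-\rho_j-\lambda_{j+1}=2\big(g-\max(\rho_j,\lambda_{j+1})\big)+|d|<|d| .
$$
Since $e^{-u}d$ decreases wherever $d>0$, the function $d$ cannot become positive after $u_1$. Therefore $e^ud$ strictly decreases on $[u_1,u_2]$.
\end{proof}

Thus there is a \emph{switching point} $s_j\in[b_j,a_{j+1}]$ such that $d>0$ on $(b_j,s_j)$ and $d<0$ on $(s_j,a_{j+1})$. The points $s_0$ and $s_n$ may be infinite. If $d$ vanishes at a finite end of $[b_j,a_{j+1}]$, then $s_j$ is that end.

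\subsection{Algorithm}\label{s33}

We look for heights such that
\begin{equation}\label{system}
y_j=\max\big\{m_j,\ \rho_{j-1}(a_j),\ \lambda_{j+1}(b_j)\big\},\qquad 1\le j\le n .
\end{equation}
In words, each cup is either as large as possible or is cut at the height where a neighboring slide arrives.

\paragraph{First pass.} For $j=1,\dots,n$ in turn, take the slide $\rho_{j-1}$ that leaves at the height $r_{j-1}$ (for $j=1$ no height is needed). Let $r_j$ be the largest root $z\ge m_j$ of the equation $\rho_{j-1}(a_j(z))=z$, or $r_j=m_j$ if there is no root. The left side is continuous and bounded in $z$, so $\rho_{j-1}(a_j(z))\le z$ for all $z\ge r_j$.

\paragraph{Second pass.} For $j=n,\dots,1$ in turn, take the slide $\lambda_{j+1}$ that leaves at the height $y_{j+1}$ (for $j=n$ no height is needed). Let $y_j$ be the least $z\ge r_j$ with $\lambda_{j+1}(b_j(z))\le z$. If $y_j>r_j$, this inequality is an equality at $z=y_j$.

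\begin{Le}
The heights $y_j$ solve \eqref{system}.
\end{Le}

\begin{proof}
By construction, $y_j\ge m_j$ and $y_j\ge\lambda_{j+1}(b_j)$. If $j=1$ or $y_{j-1}=r_{j-1}$, the first pass gives $\rho_{j-1}(a_j)\le y_j$. If $y_{j-1}>r_{j-1}$, then $\rho_{j-1}-\lambda_j$ vanishes at $b_{j-1}$. By Lemma~\ref{gap} it is negative at $a_j$, and again $\rho_{j-1}(a_j)\le y_j$. So $y_j$ is not less than the maximum in \eqref{system}.

Equality is clear unless $y_j=r_j>m_j$. In that case the slide used to define $r_j$ meets $\lambda_j$ at $a_j$. If $j>1$, Lemma~\ref{gap} for the heights $r_{j-1}$ and $y_j$ yields $\lambda_j(b_{j-1}(r_{j-1}))<r_{j-1}$, so the second pass leaves $y_{j-1}=r_{j-1}$. Hence the slide in question is the final $\rho_{j-1}$, and $\rho_{j-1}(a_j)=y_j$.
\end{proof}

Fix these heights and define
\begin{equation}\label{kappa}
\kappa=\max(\rho_j,\lambda_{j+1})\quad\text{on }[b_j,a_{j+1}],\qquad
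\kappa(a_j(y))=\kappa(b_j(y))=y\quad\text{for }y_j\le y\le g(c_j).
\end{equation}
By \eqref{system}, these definitions agree at the points $a_j$ and $b_j$. Put
$$
P_u(t)=f(u)+f'(u)(t-u)+\tfrac12\kappa(u)(t-u)^2 .
$$
The chords $[A,B]$ with $a=a_j(y)$, $b=b_j(y)$, and $y\ge y_j$ will be called \emph{cup chords}. The following proposition collects what has been proved.

\begin{Prop}\label{props}
The function $\kappa$ is continuous, it is $C^1$ outside a finite set, and $\kappa\ge g$. Moreover:
\begin{enumerate}
\item[\textup{1)}] $\kappa'=g-\kappa$ on $(b_j,s_j)$, and $\kappa'=\kappa-g$ on $(s_j,a_{j+1})$;
\item[\textup{2)}] $\kappa$ increases on $[a_j,c_j]$ and decreases on $[c_j,b_j]$;
\item[\textup{3)}] for every cup chord $[A,B]$ we have $P_a=P_b$, and $P_a\ge f$ on $[a,b]$;
\item[\textup{4)}] for $1\le j\le n$, we have $b_j-a_j=2$, or $s_{j-1}=a_j$, or $s_j=b_j$.
\end{enumerate}
\end{Prop}

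From now on we use only this proposition and formulas \eqref{slides} and \eqref{kappa}. They are invariant under the reflection $t\mapsto-t$, so each statement below has a mirror version with left and right exchanged.

\section{The Bellman candidate}

Our candidate is the right side of \eqref{formula}:
$$
\E(x)=\min_{|u-x_1|\le1}P_u[x],\qquad x\in\Omega .
$$
In Section~\ref{s41} we prove that $\E\in\Lambda_f$. In Section~\ref{s42} we assign to each $x$ the value of $u$ that will turn out to give the minimum.

\subsection{Local concavity}\label{s41}

\begin{Le}\label{window}
Let $x\in\Omega$ and $\ur(x)\le u\le x_1+1+\delta$. Then $P_u[x]\ge P_b[x]$, where either $b=\ur(x)$, or $[A,B]$ is a cup chord with $a<\ur(x)<b$.
\end{Le}

\begin{proof}
Let $\ur(x)\le s\le u$, so that $|s-x_1-1|\le\delta$. Outside the intervals $(c_j,b_j]$ and a finite set we have $\kappa'\ge g-\kappa$. At such points $s$,
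$$
\frac{d}{ds}P_s[x]=(\kappa-g)(s-x_1)+\frac{\kappa'}2\big((s-x_1)^2+1-\delta^2\big)
\ge\frac{\kappa-g}2\big(\delta^2-(s-x_1-1)^2\big)\ge0 .
$$
Let $b$ be the leftmost point where $P_s[x]$ attains its minimum over $[\ur(x),u]$. If $b>\ur(x)$, the inequality above forces $b\in(c_j,b_j]$ for some $j$. Then $b$ is the right end of a cup chord $[A,B]$ with $a<b$. Since $P_a=P_b$ and $b$ is leftmost, $a<\ur(x)$.
\end{proof}

\begin{Prop}\label{concave}
The function $\E$ belongs to $\Lambda_f$.
\end{Prop}

\begin{proof}
Continuity is evident. Let $x=(t,t^2)$, so that $\ur(x)=t$. For $t\le u\le t+1$, the lemma and item 3) of Proposition~\ref{props} give $P_u(t)\ge P_b(t)\ge f(t)$. The case $t-1\le u\le t$ is symmetric, and $P_t(t)=f(t)$. Hence $\E(t,t^2)=f(t)$.

Now let $x\in\Omega$ be arbitrary. Recall that $x_1\le\ur(x)\le x_1+1$. In the first case of Lemma~\ref{window}, the point $b$ lies in $[x_1-1,x_1+1]$. In the second case $a$ or $b$ does, because $b-a\le2$. So $P_u[x]\ge\E(x)$ for $x_1+1\le u\le x_1+1+\delta$. Together with the mirror statement, this shows that the window may be widened:
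$$
\E(x)=\min_{|u-x_1|\le1}P_u[x]=\min_{|u-x_1|\le1+\delta(x)}P_u[x].
$$
If $\delta(x^0)>0$, then for all $x$ near $x^0$ the fixed interval $\{|u-x_1^0|\le1+\frac12\delta(x^0)\}$ lies between these two windows. Thus, near $x^0$, the function $\E$ is the minimum of a fixed family of affine functions. It is therefore concave on each segment in $\Omega$ that misses the upper boundary. Any segment in $\Omega$ is a limit of such segments, namely of its images under $x\mapsto(\tau x_1,\tau^2x_2)$ as $\tau\uparrow1$.
\end{proof}

\subsection{The foliation}\label{s42}

The \emph{tangent domains} and the \emph{angle} with vertex $V$ are the following subsets of $\Omega$:
$$
\Rt(u_1,u_2)=\{u_1\le\ur\le u_2\},\qquad
\Lt(u_1,u_2)=\{u_1\le\ul\le u_2\},\qquad
\{\ul\le v\le\ur\}.
$$
The $j$th \emph{cup} is the part of $\Omega$ on or below the line $A_jB_j$. By continuity it is filled by cup chords. It is \emph{full} if $b_j-a_j=2$, and then it equals $\{a_j\le\ul,\ \ur\le b_j\}$. Otherwise the chord $[A_j,B_j]$ cuts $\Rt(a_j,b_j)$ into the cup and a \emph{right trolleybus} above it. The \emph{left trolleybus} is cut from $\Lt(a_j,b_j)$ in the same way.

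Give each cup that is not full the type R if $s_{j-1}=a_j$, and the type L otherwise. In the latter case $s_j=b_j$ by item 4) of Proposition~\ref{props}. A cup of type R or L carries a right or left trolleybus, respectively. For $0\le j\le n$, we place over the interval $[b_j,a_{j+1}]$, from left to right:
\begin{itemize}
\item the domain $\Rt(b_j,s_j)$, unless $s_j=-\infty$ or the $j$th cup has type L;
\item the angle with vertex $(s_j,s_j^2)$, if both tangent domains are present;
\item the domain $\Lt(s_j,a_{j+1})$, unless $s_j=+\infty$ or the $(j+1)$th cup has type R.
\end{itemize}
Omitting the first domain requires $s_j=b_j$, and omitting the last requires $s_j=a_{j+1}$. So at least one of them is present. It follows that a full cup has an L-domain on its left and an R-domain on its right. A cup of type R stands between two R-domains, and a cup of type L between two L-domains. This is the chain described in Theorem~\ref{main}(c).

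Each member of the chain (a trolleybus being counted together with its cup) is the part of $\Omega$ between two tangents, and adjacent members lie on opposite sides of a common tangent. The first member is unbounded on the left, and the last on the right. Hence the figures tile $\Omega$.

Define $u(x)$ to be $\ur(x)$ in an R-domain, $\ul(x)$ in an L-domain, and $s_j$ in an angle. On a cup chord $[A,B]$, or in a trolleybus standing on $[A,B]$, let $u(x)$ be whichever of $a$ and $b$ is nearer to $x_1$. On common boundaries either choice will do. In a trolleybus $a-1\le x_1\le b+1$, so in all cases $|u(x)-x_1|\le1$. Consequently,
\begin{equation}\label{upper}
\E(x)\le P_{u(x)}[x].
\end{equation}
Written out, with $u=u(x)$,
\begin{equation}\label{pieces}
P_{u}[x]=
\begin{cases}
f(u)+\big(f'(u)-\kappa(u)\big)(x_1-u)&\text{in an R-domain};\\[2pt]
f(u)+\big(f'(u)+\kappa(u)\big)(x_1-u)&\text{in an L-domain};\\[2pt]
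\dfrac{(b-x_1)f(a)+(x_1-a)f(b)}{b-a}&\text{on a cup chord }[A,B];\\[8pt]
P_{s_j}[x]&\text{in the $j$th angle};\\[2pt]
P_{a_j}[x]&\text{in the $j$th trolleybus}.
\end{cases}
\end{equation}

\begin{Rem}\label{dictionary}
The function \eqref{pieces} is the candidate $B^\Sigma$ of \cite{IOSVZ}, where $\Sigma$ is the sequence of letters R and L in our chain. Indeed, the slopes $m_{\mathrm R}=f'-\rho_j$ and $m_{\mathrm L}=f'+\lambda_j$ solve the equations $m\pm m'=f'$ of that paper with the same initial data. The forces are $m_{\mathrm R}''=g-\rho_j$ and $m_{\mathrm L}''=\lambda_j-g$, and they have the required signs because $\kappa\ge g$. The balance equation at an angle or a trolleybus reads $\rho_j=\lambda_{j+1}$. Finally, $\Phi(a,b)=0$ is the cup equation $2\av{f'}{[a,b]}=f'(a)+f'(b)$, and the differentials $g(a)-y$ and $g(b)-y$ are negative by Lemma~\ref{cup}. As in \cite[Section~7]{IOSVZ}, a tangent domain may reduce to one segment. If $a_j=b_j$, the cup and its trolleybus may be erased and the two adjacent domains merged.
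\end{Rem}

\section{Optimizers}

It remains to attain the value \eqref{pieces} by a test function. We do this for chords and tangents in Section~\ref{s51} and for the other figures in Section~\ref{s52}. The theorem is proved in Section~\ref{s53}.

\begin{Def}
A non-decreasing function $\varphi\in\BMO_1(I)$ \emph{serves} $u$ if $\av{f(\varphi)}{I}=\av{P_u(\varphi)}{I}$. A number $u$ is \emph{left-fed} if it is served by a function $\psi\le u$ with Bellman point $U^-$. It is \emph{right-fed} if it is served by a function $\psi\ge u$ with Bellman point $U^+$.
\end{Def}

Functions will be moved from one interval to another by increasing affine maps without further comment. By \eqref{q}, the variance of $\varphi$ on $J$ is at most $1$ as soon as $\int_Jq_w(\varphi)\le0$ for some $w$. We check this with the following lemma.

\begin{Le}\label{sign}
Let $\varphi\in L^2(0,r)$ be non-decreasing, with $\varphi\le w+1$ and $\int_0^rq_w(\varphi)\ge0$. Then $\int_0^sq_w(\varphi)\ge0$ for all $s<r$. In particular, if $\int_0^rq_w(\varphi)=0$, then the variance of $\varphi$ on each $[s,r]$ is at most $1$.
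\end{Le}

\begin{proof}
The integrand is positive while $\varphi<w-1$ and non-positive afterwards.
\end{proof}

\subsection{Chords and tangents}\label{s51}

Each point of a cup chord $[A,B]$ is the Bellman point of a non-decreasing function with values $a$ and $b$. This function serves both $a$ and $b$, since $P_a=P_b$ agrees with $f$ at these points. If $b-a=2$, the midpoint of the chord is $A^+=B^-$. Thus \emph{the right end of a full cup is left-fed, and its left end is right-fed}.

\begin{Le}\label{tangent}
Let $u$ be left-fed.
\begin{enumerate}
\item[\textup{1)}] Each point of $[U^-,U]$ is the Bellman point of a function serving $u$.
\item[\textup{2)}] If $\kappa'=g-\kappa$ on $(u,u_1)$, then all finite points of $[u,u_1]$ are left-fed.
\end{enumerate}
Also, all finite points of $(-\infty,s_0]$ are left-fed.
\end{Le}

\begin{proof}
Let $\psi$ be the function from the definition.

1) Continue $\psi$ to the right by the constant $u$. The Bellman point moves from $U^-$ towards $U$, and $f(u)=P_u(u)$. Since $q_{u-1}[U^-]=q_{u-1}(u)=0$, Lemma~\ref{sign} with $w=u-1$ applies to every interval that ends in the added part. For the point $U$ itself, take a constant function.

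2) Place $\psi$ on $(0,e^u]$ and continue it by $\psi(s)=\log s$. For $t\in[u,u_1]$ and every quadratic polynomial $Q$ we claim that
\begin{equation}\label{log}
\int_0^{e^t}Q(\psi)=e^tQ[T^-],\qquad \int_0^{e^t}f(\psi)=e^tP_t[T^-].
\end{equation}
Both identities hold at $t=u$. We have
$$
Q[T^-]=Q(t)-Q'(t)+Q'',\qquad P_t[T^-]=f(t)-f'(t)+\kappa(t).
$$
So the right sides of \eqref{log} have the derivatives $e^tQ(t)$ and $e^tf(t)$, as do the left sides. This proves the claim. In particular, $\int_0^{e^t}q_{t-1}(\psi)=0$, and Lemma~\ref{sign} applies to all intervals ending at $e^t$. Hence $\psi$ stays in $\BMO_1$, and its restriction to $(0,e^t]$ shows that $t$ is left-fed.

On $(-\infty,s_0]$ we have $\kappa=\rho_0$, and the same argument works with $\psi(s)=\log s$ throughout. Indeed, by (H1) all terms in \eqref{log} tend to zero as $t\to-\infty$.
\end{proof}

\subsection{Trolleybuses and angles}\label{s52}

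\begin{Le}\label{troll}
Let a right trolleybus stand on the cup chord $[A,B]$, $0<b-a<2$, and let $a$ be left-fed. Then each point $x$ of the trolleybus is the Bellman point of a function $\varphi\le b$ serving $a$ and $b$. In particular, taking $x=B^-$, we see that $b$ is left-fed.
\end{Le}

\begin{proof}
Put $w=\ur(x)-1\in[a-1,b-1]$. If $w=a-1$, use Lemma~\ref{tangent}. Otherwise,
$$
q_w[x]=0,\qquad q_w[A^-]\ge0,\qquad q_w(a)<0\le q_w(b).
$$
Write $x=\alpha A^-+\beta A+\gamma B$ with $\alpha+\beta+\gamma=1$. Here $\alpha\ge0$, because $x$ is not below the line $AB$. Also $\gamma\ge0$, because $\gamma\,q_{a-1}(b)=q_{a-1}[x]\ge0$. Applying $q_w$ then gives $\beta\ge0$.

Let $\varphi$ consist of three consecutive pieces of lengths $\alpha$, $\beta$, $\gamma$: the function $\psi$ that makes $a$ left-fed, the constant $a$, and the constant $b$. Its Bellman point is $x$, and $f(\varphi)-P_a(\varphi)$ has zero integral over each piece.

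On an interval that misses the first or the third piece, the variance is at most $1$: the function either has only the values $a$ and $b$, or is the one from item 1) of Lemma~\ref{tangent}. Any other interval $J$ is obtained by deleting an initial part of $\psi$ and a part of the constant $b$. On both deleted parts the integral of $q_w(\varphi)$ is non-negative, on the first by Lemma~\ref{sign}. Hence $\int_Jq_w(\varphi)\le q_w[x]=0$.
\end{proof}

\begin{Le}\label{angle}
Let $v$ be both left-fed and right-fed. Then each point $x$ of the angle with vertex $V$ is the Bellman point of a function serving $v$.
\end{Le}

\begin{proof}
In the angle, $|x_1-v|\le1-\delta$. Write $x=\alpha V^-+\beta V+\gamma V^+$ with $\alpha+\beta+\gamma=1$. Then
$$
4\alpha=q_{v+1}[x]\ge0,\qquad 4\gamma=q_{v-1}[x]\ge0,\qquad 2(\alpha+\gamma)=(x_1-v)^2+\omega(x)\le2 .
$$
Let $\psi_-$ and $\psi_+$ make $v$ left-fed and right-fed. Compose $\varphi$ of $\psi_-$, the constant $v$, and $\psi_+$, with lengths $\alpha$, $\beta$, $\gamma$. Only the variance needs checking.

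Intervals that miss the first or the third piece are covered by item 1) of Lemma~\ref{tangent} and its mirror version. Any other interval $J$ is obtained by deleting an initial part of $\psi_-$ and a final part of $\psi_+$. Take $w=x_1$, so that $\psi_-\le w+1$, $\psi_+\ge w-1$, and $q_w[V^\pm]\ge0$. Lemma~\ref{sign} and its mirror version give $\int_Jq_w(\varphi)\le q_w[x]\le0$.
\end{proof}

\subsection{Proof of Theorem~\ref{main}}\label{s53}

Go through the R-domains $\Rt(b_j,s_j)$ of the chain from left to right. Each of them begins at $-\infty$, or at a full cup, or at a right trolleybus preceded by another R-domain. By Section~\ref{s51}, Lemma~\ref{troll}, and induction, all finite points of $[b_j,s_j]$ are left-fed. Symmetrically, for each L-domain $\Lt(s_j,a_{j+1})$ all finite points of $[s_j,a_{j+1}]$ are right-fed.

So Lemmas~\ref{tangent}, \ref{troll}, and~\ref{angle}, or their mirror versions, apply in all tangent domains, trolleybuses, and angles. The cups were treated in Section~\ref{s51}. Thus every $x\in\Omega$ is the Bellman point of a function $\varphi$ serving $u(x)$. By Statement~\ref{major}, Proposition~\ref{concave}, and \eqref{upper},
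$$
\Bell(x)\le\E(x)\le P_{u(x)}[x]=\av{f(\varphi)}{I}\le\Bell(x).
$$
All these quantities are therefore equal. This proves (b) and (c), and shows that the supremum is attained and that $\Bell\in\Lambda_f$. Minimality follows from Statement~\ref{major}.\qed

\subsection{Example: a polynomial of degree five}

Let $g(t)=t^3/3-pt$ with $p>1$. Then $n=1$, $v_0=-\infty$, $c_1=-\sqrt p$, and $v_1=\sqrt p$. The chord of length $2$ from Lemma~\ref{cup} is centered at $z=-\sqrt{p-1/5}$, and its height is $m_1=g(z)+z/3$. Since $\rho_0<g$ to the left of $c_1$, the first pass gives $r_1=m_1$. For the second pass, $\lambda_2=g+g'+g''+g'''$, and
$$
\lambda_2(z+1)-m_1=\tfrac2{15}(37+35z).
$$
If $p<1614/1225$, this number is positive. The height is raised, and we get a left trolleybus. If $p>1614/1225$, the cup is full and an angle stands to the right of it. This is the threshold found in Example~8 of \cite{IOSVZ}.

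\section{Conclusion}

The proof never differentiates $f$ three times, so Theorem~\ref{main} covers somewhat more than the class $\mathfrak W^N_{\eps_0}$. The separation in (H2) is used only to grow every cup to full size and to keep different cups apart. Without it cups may collide, and further figures appear. That situation is the subject of \cite{ISVZ1}, whose more general theorem we have not reproved here.

\end{document}
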